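# The logarithm of the universal $\mathcal R$-matrix of a quantized current algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the universal $\mathcal R$-matrix for the Drinfeld comultiplication of a current algebra with arbitrary rational structure functions. We prove that its non-Cartan factor is always the exponential of a single contour integral. If the quiver of the structure functions has reddening sequences, the integrand is a Lie series in the tensor currents $f_i(z)\otimes e_i(z)$, with rational coefficients determined by wall-crossing. We find this series in closed form for all Cartan matrices of finite, affine or symmetric type. We also exhibit a symmetrizable Kac–Moody algebra whose $\mathcal R$-matrix is not an integral of tensor currents over any system of cycles.

## 1 Introduction

Universal $\mathcal R$-matrices of quantum affine algebras are the main source of trigonometric solutions of the Yang–Baxter equation. Drinfeld's presentation of these algebras by currents [D] makes sense for arbitrary rational structure functions [DI], [N1]. In this generality it covers quantum toroidal algebras, affinizations of Kac–Moody algebras and spherical $K$-theoretic Hall algebras. Most of these have no finite root system, so the product formula of [KT] is not available. One would like to write the $\mathcal R$-matrix directly in terms of the currents.

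The $\mathcal R$-matrix has the form $\mathcal K\overline{\mathcal R}$, where $\mathcal K$ is the Cartan factor. Ding, Khoroshkin and Pakuliak [DKP] proposed to write $\overline{\mathcal R}$ as a series of multiple integrals of the tensor currents $t_i(z)=f_i(z)\otimes e_i(z)$. They conjectured that suitable cycles exist for every simple Lie algebra. For $U_q(\widehat{\mathfrak{sl}}_2)$ they summed the series:
$$\overline{\mathcal R}=\exp\oint\frac{dz}{2\pi iz}\sum_{m\ge1}\frac{t^{(m)}(z)}{m}.\tag{1.1}$$
Here $t^{(m)}$ is an iterated residue of $m$ tensor currents. In simply laced finite type, $\overline{\mathcal R}$ is a product of such factors over the positive roots [DK], [DKP].

In the language of shuffle algebras, the question is to compute the Hopf pairing of two Laurent polynomials without expressing either of them through the generators. Neguţ found residue formulas for finite types, symmetric Cartan matrices, doubled quivers and toric Calabi–Yau threefolds; see [N3] and [N2, Lemma 3.12]. He poses the general case as an open problem [N2, Problem 2].

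Our first result is that the shape of (1.1) is universal. For any structure functions, $\log\overline{\mathcal R}$ is a single contour integral. In each degree the integrand is a finite sum of tensor products of composed currents, found by finite-dimensional linear algebra (Theorem 1).

The second and main result determines the integrand from a quiver $\Gamma$ that records the zeros and poles of the structure functions. Suppose that the finite full subquivers of $\Gamma$ have reddening sequences in the sense of cluster theory. Then the integrand is a Lie series in the tensor currents, given by a recursion that involves only $\Gamma$ (Theorem 2). This yields an integral presentation of the kind sought in [DKP], and solves Neguţ's problem for all such algebras. For a class of Cartan matrices containing all finite, affine and symmetric ones, we obtain the series in closed form (Theorem 3).

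The third result is that some hypothesis is necessary. For a certain Kac–Moody algebra of rank $9$, no cycles give $\overline{\mathcal R}$ (Theorem 4). So the presentation proposed in [DKP] does not extend to all Kac–Moody algebras, although the exponential formula does.

Several ideas in the proofs come from elsewhere. The reduction to quivers without parameters appears in [N1]. Our residue calculus is akin to that of [BS]. Harder–Narasimhan factorization of $K$-theoretic functionals is due to Halpern-Leistner [H] and Karpov–Moreira [KM], and residue brackets govern wall-crossing in [GJT]. Initial data at attractor points were introduced by Kontsevich and Soibelman [KS]. Mou [Mo] showed the role of reddening sequences and of the Markov quiver for scattering diagrams. The link to the $\mathcal R$-matrix is Proposition 4.2: although no potential enters the definition of the algebra, the factors of $\overline{\mathcal R}$ are supported on the critical locus of every potential.

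## 2 Current algebras with arbitrary structure functions

### 2.1 The algebras

Fix a finite set $I$ and functions $\zeta_{ij}(x)=p_{ij}(x)/(1-x)^{\delta_{ij}}$. Here the $p_{ij}$ are nonzero complex Laurent polynomials, and $p_{ii}(1)\ne0$. The algebras $U^+$ and $U^-$ are generated by the modes of $e_i(z)=\sum e_{i,k}z^{-k}$ and $f_i(z)=\sum f_{i,k}z^{-k}$ respectively. The relations, with denominators cleared, are
$$\zeta_{ij}(z/w)\,e_i(z)e_j(w)=\zeta_{ji}(w/z)\,e_j(w)e_i(z),$$
$$\zeta_{ji}(w/z)\,f_i(z)f_j(w)=\zeta_{ij}(z/w)\,f_j(w)f_i(z).$$
As in [N1], we also factor out the radical of the Hopf pairing recalled in Section 3.1.

Suppose that the ratios $\zeta_{ij}(x)/\zeta_{ji}(1/x)$ are finite and nonzero at $0$ and $\infty$. Then $U^\pm$ and the Cartan currents form a double with Drinfeld's comultiplication. Its universal $\mathcal R$-matrix is $\mathcal K\overline{\mathcal R}$, where $\overline{\mathcal R}$ is the canonical tensor of the pairing between $U^-$ and $U^+$. This tensor is defined without the condition on the ratios, and we do not impose it.

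We need two examples. Let $(a_{ij})$ be a symmetrizable Cartan matrix, with $b_{ij}=d_ia_{ij}$ symmetric and $d_i$ positive integers. Put $q_i=q^{d_i}$ and
$$\zeta_{ii}(x)=\frac{q_i^2-x}{1-x},\qquad \zeta_{ij}(x)=x-q^{b_{ij}},\qquad\zeta_{ji}(x)=q^{b_{ij}}x^{-1}-1\qquad(i<j,\ b_{ij}\neq0),\tag{2.1}$$
with $\zeta_{ij}=1$ if $b_{ij}=0$. In finite type, for $q$ not a root of unity, we get the halves of $U_q(\widehat{\mathfrak g})$ [N2]. The factor $q^{-1}-q$ of [DKP] is absorbed into $f_i$.

Next, let $Q$ be a finite quiver without loops and $2$-cycles, with $\gamma_{vw}$ arrows from $v$ to $w$. We take for $I$ its set of vertices and put
$$\zeta^Q_{vw}(x)=(1-x)^{\gamma_{vw}-\delta_{vw}}.\tag{2.2}$$

### 2.2 Matrix coefficients and the completion

For $\beta\in\mathbb N^I$, fix a set $S$ with a coloring $\iota:S\to I$ that has $\beta_i$ elements of color $i$. The color-preserving permutations form a group $\mathfrak S_\beta$ of order $\beta!$. Let $\Lambda_\beta$ be the ring of invariant Laurent polynomials in $z_a$, $a\in S$.

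We regard a total order $u$ on $S$ as a word, and write $\bar u$ for the reversed word. Put
$$\zeta_{ab}=\zeta_{\iota(a)\iota(b)}(z_a/z_b),\qquad \zeta_u=\prod_{a<_ub}\zeta_{ab}.$$
We write $\int_u\phi$ for the constant term of $\phi$ expanded in the region $|z_a|\gg|z_b|$, $a<_ub$. This notation is extended linearly to combinations of words.

A *family* is a collection $P=(P_u)$ of Laurent polynomials with $P_{\sigma u}=\sigma P_u$ for $\sigma\in\mathfrak S_\beta$. The sums $\sum_uP_u\zeta_u$ have no poles on the diagonals, by symmetry. They form an ideal $\mathcal S_\beta\subset\Lambda_\beta$, which is a graded piece of the shuffle algebra.

In a graded module with degrees bounded from above, the matrix coefficients of the currents multiplied in the order $u$ are the expansions of
$$\Big\langle\prod e_{\iota(a)}(z_a)\Big\rangle=\frac G{\zeta_u},\qquad\Big\langle\prod f_{\iota(a)}(z_a)\Big\rangle=\frac F{\zeta_{\bar u}}.\tag{2.3}$$
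Here $F,G\in\Lambda_\beta$ do not depend on $u$ ([E], [DKP, §3.2]). By [N1, Theorem 1.2], such functionals vanish on the radical exactly when $F,G\in\mathcal S_\beta$.

Accordingly, we define the completed tensor square as $\mathcal A=\prod_\beta\mathcal A_\beta$. The space $\mathcal A_\beta$ consists of the bilinear forms $A(F,G)$ on $\mathcal S_\beta$ that vanish unless $\deg F+\deg G=0$. The product is
$$(AA')(F,G)=(A\otimes A')\left(\frac F{\prod\zeta_{ba}},\frac G{\prod\zeta_{ab}}\right).\tag{2.4}$$
Here $S=S_1\sqcup S_2$ is a fixed splitting, the products run over $a\in S_1$, $b\in S_2$, and we expand for $|z_a|\gg|z_b|$. The coefficients of the expansions lie in $\mathcal S\otimes\mathcal S$. Only finitely many of them contribute, for degree reasons. Rule (2.4) is the composition of operators in a tensor product of two modules.

By (2.3), a product of tensor currents $t_{\iota(a)}(z_a)$ has the matrix coefficient
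$$\frac{FG}{\prod_{a\ne b}\zeta_{ab}}.\tag{2.5}$$
Hence any integral of such a product over a cycle is a linear function of $FG$.

## 3 The universal $\mathcal R$-matrix and its logarithm

### 3.1 The canonical tensor

Let $f=f_{i_1,k_1}\cdots f_{i_n,k_n}$, and let $u=12\cdots n$ with $\iota(a)=i_a$. The Hopf pairing with $f$ is the functional on $U^+$ given by (2.3) with $G=\sum_\sigma\sigma(z_1^{k_1}\cdots z_n^{k_n}\zeta_u)$. Contracting the canonical tensor with this functional gives $f$. Therefore $\overline{\mathcal R}\in\mathcal A$ is the form
$$\overline{\mathcal R}_\beta(F,G)=\frac1{\beta!}\sum_u\int_u\frac{FP_u}{\zeta_{\bar u}},\qquad G=\sum_uP_u\zeta_u.\tag{3.1}$$
This is also the pairing of shuffle elements in [N1], [N2].

For $F=\sum P'_{u'}\zeta_{u'}$ put
$$\phi_{uu'}=P_uP'_{u'}\prod_{a<_ub,\ a<_{u'}b}\frac{\zeta_{ab}}{\zeta_{ba}}.$$
Then
$$\sum_{u'}\phi_{uu'}=\frac{FP_u}{\zeta_{\bar u}},\qquad\sum_u\phi_{uu'}=\frac{GP'_{u'}}{\zeta_{\bar u'}},\qquad\sum_{u,u'}\phi_{uu'}=\frac{FG}{\prod_{a\ne b}\zeta_{ab}}.\tag{3.2}$$
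The poles of $\phi_{uu'}$ involve only pairs on which $u$ and $u'$ agree. So $\int_u\phi_{uu'}=\int_{u'}\phi_{uu'}$, and (3.1) does not depend on the choice of $P$.

In (2.4), the term of $G$ with order $u$ expands into multiples of $\zeta_{u|S_1}\zeta_{u|S_2}$. Applying (3.1) to each factor and averaging over the splittings, we get
$$\big(\overline{\mathcal R}_{\beta_1}\cdots\overline{\mathcal R}_{\beta_k}\big)(F,G)=\frac1{\beta!}\sum_u\ \sum_{S_1,\dots,S_k}\ \int_{(u|S_1)\cdots(u|S_k)}\frac{FP_u}{\zeta_{\bar u}}.\tag{3.3}$$
The inner sum runs over the splittings of $S$ into parts of degrees $\beta_1,\dots,\beta_k$. Hence
$$(\log\overline{\mathcal R})(F,G)=\frac1{\beta!}\sum_{u,u'}\int_{\ell(u)}\phi_{uu'},\qquad\ell(u)=\sum_k\frac{(-1)^{k-1}}k\sum_{S_1,\dots,S_k}(u|S_1)\cdots(u|S_k),\tag{3.4}$$
where now all splittings into nonempty parts occur. For $u=a_1\cdots a_n$, the element $\ell(u)$ is the multilinear part of $\log(e^{a_1}\cdots e^{a_n})$. By the Campbell–Hausdorff theorem it is a Lie polynomial. As before, $\int_{\ell(u)}\phi_{uu'}=\int_{\ell(u')}\phi_{uu'}$.

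### 3.2 Residues along lines

Consider a line $C=\{z_a=s_az\}$ in $(\mathbb C^*)^S$, and put $w_a=z_a/s_a$. Let $\mathcal O_C$ be the ring of Laurent polynomials, localized at the homogeneous ones that do not vanish on $C$. Let $\mathfrak m$ be the ideal of $C$.

Let $\lambda$ be a Lie monomial containing each letter of $S$ once, and let
$$\phi=h\Big/\prod(1-w_a/w_b)^{m_{ab}},\qquad h\in\mathcal O_C,\quad m_{ab}\ge0.$$
We define $\operatorname{Res}^C_\lambda\phi$ by reading the brackets from the inside. At a bracket $[\lambda',\lambda'']$, one variable $w'$ remains from $\lambda'$ and one variable $w''$ from $\lambda''$, and we apply $\operatorname{res}_{w'=w''}(\cdot)\,dw'/w'$. At the end we take the constant term in the last variable.

**Lemma 3.1.** *(i) Let $\phi$ be a rational function whose poles in $(\mathbb C^*)^S$ lie on hyperplanes $z_a=sz_b$. Then $\int_\lambda\phi=\sum_C\operatorname{Res}^C_\lambda\phi$. A line contributes only if the polar hyperplanes through it define a connected graph on $S$.*

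*(ii) Let $\tilde h$ be a Laurent polynomial congruent to $h$ modulo $\mathfrak m^N$, where $N>\sum m_{ab}$. Then*
$$\operatorname{Res}^C_\lambda\phi=\int_\lambda\tilde h\Big/\prod(1-w_a/w_b)^{m_{ab}}.$$
*In particular, $\operatorname{Res}^C_\lambda$ extends linearly to Lie polynomials $\lambda$.*

*Proof.* We use induction on the brackets. The difference between the contours $|w'|\gg|w''|$ and $|w'|\ll|w''|$ gives the sum of the residues at all points $w'\in\mathbb C^*w''$. A choice of such a point at every bracket is the same as a choice of $C$. Each nonzero residue needs a pole joining $\lambda'$ to $\lambda''$. This proves (i).

Each residue raises the order of vanishing along $C$ by at least one. So $\operatorname{Res}^C_\lambda$ kills functions of order greater than $1-|S|$, and we may replace $h$ by $\tilde h$. After this replacement only the line $C$ contributes to (i). $\square$

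### 3.3 The exponential formula

Let $\Gamma$ be the quiver with vertex set $I\times\mathbb C^*$ in which the number of arrows from $v=(i,s)$ to $w=(j,s')$ is
$$\gamma_{vw}=\max\Big(0,\ \operatorname{ord}_{x=s/s'}\frac{p_{ij}(x)}{p_{ji}(1/x)}\Big).$$
It has no loops and no $2$-cycles, and $\mathbb C^*$ acts on it.

Let $\nu$ be a finitely supported dimension vector of $\Gamma$. List its vertices with multiplicities as $(\iota(a),s_a)$, $a\in S$. This defines a line $C$. Near $C$ we use the coordinates
$$z_a=s_az(1+y_a),\qquad \sum y_a=0.$$
A *composed current of type $\nu$* is a linear combination of Taylor coefficients in $y$ of the regularized product $\zeta_u\prod e_{\iota(a)}(z_a)$, or of $\zeta_{\bar u}\prod f_{\iota(a)}(z_a)$. It is a field in the single variable $z$. We write $\oint$ for integration against $dz/2\pi iz$.

**Theorem 1.** *For any structure functions,*
$$\overline{\mathcal R}=\exp\oint\sum_\nu\frac{\Phi_\nu(z)}{|\operatorname{Stab}\nu|}.$$
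*The sum runs over the dimension vectors of $\Gamma$ with connected support, taken modulo $\mathbb C^*$, and is finite in each degree $\beta$. Each $\Phi_\nu(z)$ is a finite sum $\sum_kf^{[k]}(z)\otimes e^{[k]}(z)$ of tensor products of composed currents of type $\nu$.*

*Proof.* Apply Lemma 3.1(i) to (3.4). The $\mathfrak S_\beta$-orbits of lines correspond to the vectors $\nu$ modulo $\mathbb C^*$. The stabilizer of a line has order $\nu!\,|\operatorname{Stab}\nu|$. Thus $\log\overline{\mathcal R}=\sum_\nu B_\nu/|\operatorname{Stab}\nu|$, where
$$B_\nu(F,G)=\frac1{\nu!}\sum_{u,u'}\operatorname{Res}^C_{\ell(u)}\phi_{uu'}.\tag{3.5}$$
The poles of $\phi_{uu'}$ through $C$ come from arrows of $\Gamma$, so only connected supports occur.

Formula (3.5) still makes sense if $P$ and $P'$ have entries in $\mathcal O_C$ and are equivariant only under $\mathfrak S_\nu$. Let $\mathcal S_C\subset\mathcal O_C$ be the space of the corresponding sums $\sum P_u\zeta_u$. It contains $\mathcal S_\beta$.

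Sum (3.5) over $u'$ first and use (3.2). This shows that it depends on $P'$ only through $F$ modulo $\mathfrak m^N$, for some fixed $N$. By Lemma 3.1(ii) we may replace $\ell(u)$ with $\ell(u')$. Summing over $u$ first then shows that it depends on $P$ only through $G$ modulo $\mathfrak m^N$. So $B_\nu$ is a bilinear form on the image of $\mathcal S_C$ in
$$\mathcal O_C/\mathfrak m^N=\mathbb C[z^{\pm1}]\otimes E,\qquad E=\mathbb C[y]/(y)^N.$$

The coordinate $z$ is an $\mathfrak S_\nu$-invariant unit of $\mathcal O_C$. Hence this image is $\mathbb C[z^{\pm1}]\otimes E_0$ for a subspace $E_0\subset E$, and
$$B_\nu(z^kF,z^lG)=\delta_{k+l,0}B_\nu(F,G)\qquad (F,G\in E_0).$$
Extend $B_\nu$ from $E_0$ to the finite-dimensional space $E$, and write it as a sum of products of linear functionals. These functionals define the composed currents $f^{[k]}$ and $e^{[k]}$. $\square$

The proof is effective, since (3.5) gives the form on a finite spanning set of $E_0$. Once the $\Phi_\nu$ are known, Theorem 1 and (2.4) compute $\overline{\mathcal R}(F,G)$ directly from $F$ and $G$.

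### 3.4 Reduction to a finite quiver

Introduce letters $x_v$ for the vertices of $\Gamma$. To a Lie monomial $\lambda$ in these letters we assign a field $\lambda(t)$ by the rules
$$x_{(i,s)}\mapsto t_i(sz),\qquad[A,B](z)=\operatorname*{res}_{w=z}A(w)B(z)\frac{dw}w.$$
The form $\oint\lambda(t)$ is $\operatorname{Res}^C_\lambda$ applied to (2.5). By Lemma 3.1(ii) and the symmetry of (2.5), it extends linearly to the free Lie algebra. It does not change when $\lambda$ is shifted by $\mathbb C^*$.

**Lemma 3.2.** *Let $Q$ be a finite full subquiver of $\Gamma$ containing the support of $\nu$. Let $\overline{\mathcal R}{}^Q$ be the canonical tensor for (2.2). Suppose that $(\log\overline{\mathcal R}{}^Q)_\nu$ is obtained from a Lie polynomial $\lambda$ by the substitution $x_v=\overline{\mathcal R}{}^Q_v$. Then $\oint\Phi_\nu=\oint\lambda(t)$.*

*Proof.* Write $\zeta^Q_{ab}$ in the variables $w_a$. By the definition of $\Gamma$, the function $\zeta_{ab}\zeta^Q_{ba}/\zeta_{ba}\zeta^Q_{ab}$ is a unit of $\mathcal O_C$. We write it as $h_{ab}/h_{ba}$, with an $\mathfrak S_\nu$-equivariant choice of units $h_{ab}$. If $a$ and $b$ lie over the same vertex, we take $h_{ab}=p_{ii}(z_a/z_b)$. Otherwise we order the two vertices and take one of the two units equal to $1$.

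Then $\phi_{uu'}$ is the function built from $\zeta^Q$ and the families $P_u/h_{\bar u}$ and $P'_{u'}h_{u'}$. Approximate these families modulo a high power of $\mathfrak m$ by families of Laurent polynomials, and let $\tilde G,\tilde F$ be the resulting shuffle elements for $Q$. Lemma 3.1(ii) gives
$$B_\nu(F,G)=(\log\overline{\mathcal R}{}^Q)(\tilde F,\tilde G),\qquad\Big(\oint\lambda(t)\Big)(F,G)=\int_\lambda\frac{\tilde F\tilde G}{\prod\zeta^Q_{ab}}.\tag{3.6}$$
By (3.2) and (3.3), the last integral is the value of $\lambda(\overline{\mathcal R}{}^Q_v)$ on $(\tilde F,\tilde G)$. $\square$

## 4 Tensor currents and stability conditions

### 4.1 The Lie series

Let $\Xi$ be a series with constant term $1$ in an algebra graded by dimension vectors, and let $\theta$ be a real linear function of dimension vectors. There is a unique factorization $\Xi=\Xi^\theta_+\Xi^\theta_0\Xi^\theta_-$ in which the nonconstant terms of the three factors have $\theta>0$, $\theta=0$ and $\theta<0$ respectively. If $\theta(\nu)=0$, the Campbell–Hausdorff formula gives
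$$(\log\Xi_0^\theta)_\nu=(\log\Xi)_\nu+\big(\text{a universal rational Lie polynomial in }(\log\Xi)_{\nu'},\ \nu'<\nu\big).\tag{4.1}$$

Put $\langle\nu,\nu'\rangle=\sum(\gamma_{vw}-\gamma_{wv})\nu_v\nu'_w$. Call $\nu$ *composite* if its support has at least two vertices. For such $\nu$, the hyperplane $\nu^\perp\subset\mathbb R^{\operatorname{supp}\nu}$ is cut into open chambers by the conditions $\theta(\nu')=0$, where $0<\nu'<\nu$ and $\nu'$ is not proportional to $\nu$. Choose $\theta_\nu$ in any chamber whose closure contains the *attractor point* $\langle\nu,\cdot\rangle$.

By (4.1), there is a unique series $\Theta=\exp\sum\lambda_\nu$ in the letters $x_v$ such that

- $\lambda_v=x_v$, and $\lambda_{mv}=0$ for $m\ge2$;
- $(\log\Theta_0^{\theta_\nu})_\nu=0$ for every composite $\nu$.

Each $\lambda_\nu$ is a Lie polynomial with rational coefficients. For example, an arrow $w\to v$ gives $\lambda_{v+w}=\frac12[x_v,x_w]$.

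Recall that a *reddening sequence* is a sequence of quiver mutations after which all $c$-vectors are negative.

**Theorem 2.** *Suppose that every finite full subquiver of $\Gamma$ has a reddening sequence. Then*
$$\overline{\mathcal R}=\exp\oint\sum_\nu\frac{\lambda_\nu(t)}{|\operatorname{Stab}\nu|},$$
*with the same range of summation as in Theorem 1. In particular, each $\overline{\mathcal R}_\beta$ is the integral of a product of tensor currents over a cycle with rational coefficients.*

By Lemma 3.2, it is enough to treat the structure functions (2.2) of a finite quiver $Q$. We do so for the rest of this section.

### 4.2 Harder–Narasimhan factorization

Let $\Omega_\nu$ be the space of collections $\omega=(P_u/\zeta_{\bar u})_u$, where $P$ is a family. For a splitting $S=S_1\sqcup S_2$, let $(\Delta\omega)_{u_1,u_2}$ be the sum of the $\omega_u$ over the orders restricting to $u_1$ and $u_2$, expanded as in (2.4). The linear functionals of degree zero on the spaces $\Omega_\nu$ form an algebra $\mathcal B$, with product dual to $\Delta$. It contains
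$$\rho=\sum_\nu\rho_\nu,\qquad\rho_\nu(\omega)=\frac1{\nu!}\sum_u\int_u\omega_u.$$

Let $\mathcal N\subset\mathcal B$ consist of the functionals that vanish on all $F\omega$ with $F\in\mathcal S_\nu$. Since $F$ expands with coefficients in $\mathcal S\otimes\mathcal S$, this is a two-sided ideal. We have $\overline{\mathcal R}{}^Q(F,G)=\rho(F\omega)$, and products of the $\rho_\nu$ are given by the same formula (3.3). So every relation among the $\rho_\nu$ modulo $\mathcal N$ also holds for the components of $\overline{\mathcal R}{}^Q$.

We now interpret $\rho$ geometrically. Let $X$ be the space of representations of $Q$ of dimension $\nu$, with basis $S$, and let $\mathsf G=\prod GL(\nu_v)$. The $z_a$ are the characters of the diagonal torus. A matrix entry from $a$ to $b$, regarded as a function on $X$, has weight $z_a/z_b$.

An order $u$ defines the flag of its initial segments. Let $\mathsf B_u\subset\mathsf G$ be the stabilizer of this flag, and let $X_u\subset X$ consist of the representations that preserve it. Put
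$$Fl=\mathsf G/\mathsf B_u,\qquad \tilde X_u=\mathsf G\times_{\mathsf B_u}X_u\subset Fl\times X.$$
A monomial $P_u$ defines a line bundle on $\tilde X_u$. It also generates a family, and hence an element $\omega$; such elements form a basis of $\Omega_\nu$. Let $\mathcal G_\omega$ be the derived direct image of the line bundle on $X$. It is supported on nilpotent representations. By the Koszul resolution and the fixed point formula on $Fl$, its class in $K_{\mathsf G}(X)\otimes\mathbb C=\Lambda_\nu$ is $\sum_uP_u\zeta_u$.

We write $\chi$ for the Euler characteristic of the invariant part of cohomology. Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}\mathsf B_u$. Then $\chi(X,\mathcal G_\omega)$ is the constant term of the character of $P_u\otimes\mathbb C[X_u]\otimes\Lambda_{-1}\mathfrak n^*$. This constant term is $\int_uP_u/\zeta_{\bar u}$, so
$$\rho_\nu(\omega)=\chi(X,\mathcal G_\omega).$$

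Fix $\theta$ and define the slope $\mu(\nu)=\theta(\nu)/|\nu|$. A representation is semistable if it has no subrepresentation of larger slope. The quotient $X^{ss}/\!/\mathsf G$ is projective over $X/\!/\mathsf G$. So a bounded coherent complex with nilpotent support has finite-dimensional invariant cohomology on $X^{ss}$. We may therefore define $\sigma_\nu\in\mathcal B$ by
$$\sigma_\nu(\omega)=\chi(X^{ss},\mathcal G_\omega).$$

**Proposition 4.1.** *We have $\rho=\prod_c\big(1+\sum_{\mu(\nu)=c}\sigma_\nu\big)$, where the slope $c$ decreases from left to right.*

*Proof.* We use non-abelian localization [H, Theorem 5.1], as in [KM], and identify its terms. A Harder–Narasimhan type $(\nu_1,\dots,\nu_k)$ splits $S$ into blocks $S_1,\dots,S_k$. Let $\mathsf L\subset\mathsf P$ be the block diagonal and block triangular subgroups, and let $Z\subset Y\subset X$ be the corresponding subspaces.

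The stratum of this type is $\mathsf G\times_{\mathsf P}Y^{ss}$, where $Y^{ss}$ is the preimage of $Z^{ss}=\prod X^{ss}_{\nu_j}$ [R]. Its normal bundle has class $N=X/Y-\mathfrak g/\mathfrak p$. Filter the local cohomology along the stratum by the order of the pole. We find that its contribution to $\chi(X,\mathcal G_\omega)$ is the $\mathsf L$-invariant Euler characteristic on $Z^{ss}$ of
$$\mathcal G_\omega|_Z\otimes\operatorname{Sym}(Y/Z)^*\otimes\Lambda_{-1}(\mathfrak p/\mathfrak l)^*\otimes(-1)^{\operatorname{rk}N}\det N\otimes\operatorname{Sym}N.$$

The weights of $(Y/Z)^*$, $(\mathfrak p/\mathfrak l)^*$ and $N$ all have the form $z_b/z_a$, with $a$ in an earlier block than $b$. So the factor following $\mathcal G_\omega|_Z$ has the character
$$\prod\zeta_{ba}^{-1}\zeta_{ab}^{-1},\tag{4.2}$$
where the product runs over such pairs and is expanded in these ratios. Only finitely many terms contribute, because the center of $\mathsf L$ acts trivially on $Z$.

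The complex $\mathcal G_\omega|_Z$ is the direct image of a twisted Koszul complex on $Fl\times Z$. Apply the fixed point formula for the center of $\mathsf L$ to $Fl$. The fixed components are products of flag varieties, indexed by the orders $u$ in the given orbit modulo $\prod\mathfrak S_{\nu_j}$. On such a component the section defining the Koszul complex is block diagonal. So the component contributes the external product of the complexes attached to the orders $u|S_j$, with coefficient $P_u\zeta_u/\prod_j\zeta_{u|S_j}$.

After multiplication by (4.2), this coefficient becomes $\omega_u\prod_j\zeta_{\overline{u|S_j}}$. Hence the stratum contributes $(\sigma_{\nu_1}\cdots\sigma_{\nu_k})(\omega)$. Summing over the strata finishes the proof. $\square$

### 4.3 Potentials and vanishing

Let $W$ be any potential on $Q$, that is, a formal linear combination of oriented cycles. By a *$W$-module* we mean a nilpotent representation annihilated by the cyclic derivatives of $W$. The proof of the next statement is close in spirit to localization by cosections [KL].

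**Proposition 4.2.** *If there is no semistable $W$-module of dimension $\nu$, then $\sigma_\nu\in\mathcal N$.*

*Proof.* Long paths act by zero on nilpotent representations of dimension $\nu$, so we may assume that $W$ is a finite sum. The $W$-modules are then the nilpotent critical points of the invariant function $\operatorname{tr}W$. By assumption, the open set $X^\circ\subset X^{ss}$ where $d\operatorname{tr}W\ne0$ contains all nilpotent points of $X^{ss}$.

The space $\mathcal S_\nu$ is spanned by the classes $F$ of the complexes $\mathcal G_{\omega'}$. For such $F$, additivity of $\chi$ gives
$$\sigma_\nu(F\omega)=\chi(X^{ss},\mathcal G_\omega\otimes\mathcal G_{\omega'})=\chi\big(M,\ \mathcal O_A\otimes^L_M\mathcal O_{A'}\otimes\mathcal L\big).$$
Here $M=Fl\times Fl'\times X^\circ$, the smooth subvarieties $A,A'\subset M$ are the preimages of $\tilde X_u,\tilde X_{u'}$, and $\mathcal L$ is a line bundle.

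The function $\operatorname{tr}W$ vanishes on nilpotent representations. So both $A$ and $A'$ lie in the hypersurface $H=\{\operatorname{tr}W=0\}\subset M$. This hypersurface is smooth, and its normal bundle is equivariantly trivial. For the inclusion $j:H\to M$ we therefore have an exact triangle
$$\mathcal O_{A'}[1]\to Lj^*j_*\mathcal O_{A'}\to\mathcal O_{A'}.$$
Tensor it over $H$ with the perfect complex $\mathcal O_A\otimes\mathcal L$. The middle term computes $\sigma_\nu(F\omega)$, by the projection formula. The outer terms have finite Euler characteristics that cancel. Hence $\sigma_\nu(F\omega)=0$. $\square$

### 4.4 Mutations and the proof of Theorem 2

Every finite quiver without loops and $2$-cycles has a non-degenerate potential over $\mathbb C$ [DWZ1]. For a vertex $k$ put
$$\mathrm{in}_k(\nu)=\sum_v\gamma_{vk}\nu_v,\qquad\mathrm{out}_k(\nu)=\sum_v\gamma_{kv}\nu_v.$$
Let $m_k^+$ and $m_k^-$ be the linear maps that replace $\nu_k$ by $\mathrm{out}_k-\nu_k$ and by $\mathrm{in}_k-\nu_k$ respectively. Both carry the form $\langle\,,\rangle$ of $Q$ to that of the mutated quiver.

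We use two known facts.

**(a)** Let $W$ be non-degenerate, and let $\theta(\nu)=0$ and $\pm\theta_k>0$. If there is a $\theta$-semistable $W$-module of dimension $\nu$, then the mutation of $(Q,W)$ at $k$ has a module of dimension $m_k^\pm\nu$ that is semistable for $\theta\circ(m_k^\pm)^{-1}$. It is given by the reflection functors of [Mo, §4].

**(b)** At the end of a reddening sequence, the $g$-vectors are the negatives of the basis vectors; see [BDP], [Mu]. The $F$-polynomials have constant term $1$ [DWZ2] and nonnegative coefficients [LS]. So for each initial cluster variable $\xi_v$, the monomial $\xi_v^{-1}$ occurs in some final cluster variable, and all Laurent coefficients are nonnegative.

**Lemma 4.1.** *Let $Q$ have a reddening sequence, let $W$ be non-degenerate, and let $\nu$ be composite. Let $O\subset\nu^\perp$ be a nonempty open convex set whose closure contains $\langle\nu,\cdot\rangle$. Then for some $\theta\in O$ there is no $\theta$-semistable $W$-module of dimension $\nu$.*

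*Proof.* Suppose that $(\nu,O)$ is a counterexample, and fix a vertex $k$. The coordinate $\theta_k$ is not identically zero on $\nu^\perp$. At the attractor point it equals $\mathrm{in}_k-\mathrm{out}_k$. So we can choose a sign such that $\pm(\mathrm{in}_k-\mathrm{out}_k)\ge0$ and $O\cap\{\pm\theta_k>0\}$ is nonempty. The closure of this set contains the attractor point, by convexity.

The vector $\nu'=m_k^\pm\nu$ is given by
$$\nu'_k=\min(\mathrm{in}_k,\mathrm{out}_k)-\nu_k.\tag{4.3}$$
Rule (4.3) is an involution. It fixes the positive multiples of any vertex other than $k$, and negates the multiples of $k$. Hence $\nu'$ is composite. Since $m_k^\pm$ preserves the form, it preserves attractor points. By (a), we have obtained a counterexample for the mutated quiver. In particular, the vectors produced by (4.3) remain nonnegative along every sequence of mutations.

Now specialize the initial cluster variables to $\xi_v=s^{\nu_v}$. No cancellation can occur, so the orders of the cluster variables at $s=0$ obey (4.3). By (b), some final cluster variable has order at most $-\nu_v$. For $v\in\operatorname{supp}\nu$ this is a contradiction. $\square$

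*Proof of Theorem 2.* If $\nu=mv$, all $\omega_u$ are Laurent polynomials. Thus $\rho_{mv}=\rho_v^m/m!$, and $(\log\rho)_{mv}=0$ for $m\ge2$.

Let $\nu$ be composite, and choose a non-degenerate potential $W$ on its support. Semistability in dimension $\nu$ is constant on each chamber. So by Lemma 4.1 there is no $\theta_\nu$-semistable $W$-module of dimension $\nu$.

By Proposition 4.1, $(\log\rho_0^{\theta_\nu})_\nu$ is a linear combination of products $\sigma_{\nu_1}\cdots\sigma_{\nu_k}$ with $\sum\nu_j=\nu$ and $\theta_\nu(\nu_j)=0$. A direct sum of semistable modules of slope zero is semistable. Hence in each product some $\nu_j$ carries no semistable $W$-module, and the product lies in $\mathcal N$ by Proposition 4.2.

Thus $\rho$ satisfies, modulo $\mathcal N$, the equations that define $\Theta$. By (4.1) and induction, $(\log\rho)_\nu\equiv\lambda_\nu(\rho_v)$. The theorem now follows from Lemma 3.2 and Theorem 1. $\square$

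## 5 Calculations for Cartan matrices

In Sections 5.1 and 5.2 we take the structure functions (2.1), with $q$ not a root of unity. Write $i_r$ for the vertex $(i,q^r)$, $r\in\mathbb Z$. Every connected support can be shifted into these vertices. The arrows are
$$i_r\to j_{r-b_{ij}}\qquad(b_{ij}\ne0).$$
In finite type this is, up to conventions, the quiver of Hernandez and Leclerc [HL].

### 5.1 A closed formula

Following [DKP], put $t_i^{(1)}=t_i$ and
$$t_i^{(m)}(z)=-\operatorname*{res}_{w=q_i^{2m-2}z}t_i(w)\,t_i^{(m-1)}(z)\frac{dw}w.$$
We collect these rank one currents into a single field
$$T(z)=\sum_{i\in I}\sum_{m\ge1}t_i^{(m)}(q_i^{1-m}z).$$
For $c\in\mathbb Z^n$ define the rational number
$$\varkappa(c)=\frac1{n^2}\int_{[0,1]^n}(-1)^{k}\binom{n-1}{k}^{-1}d\eta,\qquad k=\#\{a:\ c_a+\eta_a<c_{a+1}+\eta_{a+1}\}.$$

**Theorem 3.** *Suppose that whenever $a_{ij}\ne0$, one of $d_i,d_j$ divides the other. Then*
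$$\log\overline{\mathcal R}=\sum_{n\ge1}\ \sum_{c\in\mathbb Z^n,\ c_n=0}\varkappa(c)\oint\ \operatorname*{res}_{z_1=q^{c_1}z}\cdots\operatorname*{res}_{z_{n-1}=q^{c_{n-1}}z}T(z_1)\cdots T(z_{n-1})T(z)\prod_{a<n}\frac{dz_a}{z_a}.$$
*The sum is finite in each degree $\beta$. The hypothesis holds for all Cartan matrices of finite or affine type, and for all symmetric ones.*

*Proof.* We work in $\mathcal B/\mathcal N$ for the subquiver of vertices $i_r$ with $|r|$ bounded by a large constant. We write $x_v$ for $\rho_v$.

*One node.* The vertices with a fixed $i$ span a union of linear quivers, whose arrows lower $r$. For $\theta(i_r)=-r$, every semistable representation of this union is supported at one vertex. By Proposition 4.1, the corresponding part of $\rho$ is $\prod_r\exp x_{i_r}$, with $r$ increasing from left to right.

Generators at non-adjacent vertices commute. For adjacent ones we have $[x_v,[x_v,x_w]]=0$. Indeed, the function $\sum_u\omega_u$ has a double zero and at most two simple poles through the diagonal, so its double residue vanishes. Thus each linear quiver generates a quotient of the Lie algebra of strictly upper triangular matrices.

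The matrix unit $E_{kl}$ corresponds to a *string*, that is, a set of consecutive vertices. The *center* of a string is the mean value of $r$ on it, which is an integer. Let $\tau_{i,c}$ be the sum of the Lie elements of all strings at the node $i$ with center $c$. Then
$$\prod_{r\ \text{increasing}}\exp x_{i_r}=\prod_{c\ \text{decreasing}}\exp\tau_{i,c}.\tag{5.1}$$
To see this, compute in matrices. Both sides equal $1+\sum_{k<l}E_{kl}$, because in a nonzero product $E_{kl}E_{lm}$ the left factor has the smaller center.

*Several nodes.* A representation consists of graded spaces $M_i$, operators $\epsilon_i$ of degree $-2d_i$, and maps $\alpha_{ji}:M_i\to M_j$ of degree $-b_{ij}$. For adjacent $i\ne j$ put
$$d=\max(d_i,d_j),\qquad \kappa=-b_{ij}/d,\qquad D=\epsilon_i^{d/d_i}\oplus\epsilon_j^{d/d_j}.$$
Take the potential
$$W=\sum_{i<j}\operatorname{tr}\big(\alpha_{ij}\,(\operatorname{ad}D)^\kappa\alpha_{ji}\big).$$
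In a $W$-module, both $\alpha_{ij}$ and $\alpha_{ji}$ are killed by $(\operatorname{ad}D)^\kappa$.

Decompose each $M_i$ into graded Jordan blocks of $\epsilon_i$, and grade it by their centers $c$. Each block splits further into Jordan blocks of $D$; let $c'$ be the grading by their centers. On $M_i$ we have $|c-c'|\le d-d_i$, and on $M_j$ we have $|c-c'|\le d-d_j$.

The operator $(r-c')/d$ is the Cartan element of an $\mathfrak{sl}_2$-triple with lowering operator $D$. The kernel of $(\operatorname{ad}D)^\kappa$ lies in weights at most $\kappa-1$. Since $\alpha$ raises $r$ by $\kappa d$, it raises $c'$ by at least $d$. Therefore it raises $c$ by at least $\min(d_i,d_j)\ge1$.

Now take $\theta(i_r)=r+\delta_i$, with distinct $\delta_i\in[0,1)$. In a $W$-module, the blocks with the largest value of $c+\delta_i$ form a submodule. It is destabilizing unless it is the whole module. So a semistable $W$-module is supported at a single node. By Propositions 4.1 and 4.2 and by (5.1),
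$$\rho\equiv\prod_{c+\delta_i\ \text{decreasing}}\exp\tau_{i,c}.$$

This holds for every ordering of the $\delta_i$. The factorization by the slope $c$ is unique in $\mathcal B/\mathcal N$, so the factors with the same $c$ commute there. With $\tau_c=\sum_i\tau_{i,c}$ we obtain
$$\rho\equiv\prod_{c\ \text{decreasing}}\exp\tau_c.\tag{5.2}$$

*The logarithm.* The right side of (5.2) is the ordered exponential of a step function. The continuous Campbell–Hausdorff–Dynkin formula [S] gives
$$\log\rho\equiv\sum_n\sum_{c\in\mathbb Z^n}\varkappa(c)\,[\tau_{c_1},[\tau_{c_2},\dots[\tau_{c_{n-1}},\tau_{c_n}]\dots]].$$
The field attached to $\tau_c$ is $T(q^cz)$. The shifts of $r$ act freely on dimension vectors, and summation modulo these shifts amounts to setting $c_n=0$. It remains to apply Lemma 3.2 and Theorem 1. $\square$

For $\mathfrak{sl}_2$, the logarithm of the matrix $1+\sum_{k<l}E_{kl}$ is $\sum_{k<l}E_{kl}/(l-k)$. This recovers (1.1) and explains its coefficients $1/m$.

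### 5.2 A Kac–Moody algebra without an integral presentation

Consider the Cartan matrix of rank $9$ with
$$d_1=\dots=d_5=1,\qquad d_6=d_8=3,\qquad d_7=d_9=10.$$
Its nonzero off-diagonal symmetrized entries are, up to transposition,
$$b_{12}=b_{23}=-2,\qquad b_{14}=b_{24}=b_{25}=b_{35}=-1,$$
$$b_{36}=b_{67}=b_{17}=b_{38}=b_{89}=b_{19}=-30.$$

**Theorem 4.** *For this Cartan matrix and some $\beta$, the form $\overline{\mathcal R}_\beta(F,G)$ is not a linear function of $FG$. Hence it is not the integral of a product of tensor currents over any cycle.*

*Proof.* Let $Q$ be the union of the paths
$$1_0\to2_2,\qquad1_0\to4_1\to2_2,\qquad2_2\to3_4,\qquad2_2\to5_3\to3_4,$$
$$3_4\to6_{34}\to6_{28}\to\dots\to6_{-20}\to7_{10}\to7_{-10}\to7_{-30}\to1_0,$$
and of a copy of the last path with $8,9$ in place of $6,7$. The rule $i_r\to j_{r-b_{ij}}$ gives no other arrows between these vertices, so $Q$ is a full subquiver. It is a subdivided Markov quiver: it has three main vertices $k\in\mathbb Z/3$, with two paths from each $k$ to $k+1$.

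We first prove the assertion for $\overline{\mathcal R}{}^Q$ in dimension $(1,\dots,1)$. For an arrow $e:a\to b$ put $\xi_e=z_a/z_b$. Remove one arrow from each of the two paths from $k$ to $k+1$, say $e$ and $e'$. What remains is acyclic, so there is an order in which all remaining arrows go backward. Hence $(1-\xi_e)(1-\xi_{e'})\in\mathcal S$, and by (3.1)
$$\overline{\mathcal R}{}^Q\big(F,(1-\xi_e)(1-\xi_{e'})\big)=\operatorname{CT}\Big(F\prod_{e''\ne e,e'}\sum_{n\ge0}\xi_{e''}^n\Big),$$
where $\operatorname{CT}$ is the constant term.

Put $y_k=z_k-z_{k+1}$. Along either path from $k$ to $k+1$ we have
$$1-z_k/z_{k+1}=\sum_j\xi_{e_1}\cdots\xi_{e_{j-1}}(1-\xi_{e_j}).$$
It follows that $y_k^2\in\mathcal S$. Since $y_1+y_2+y_3=0$, all products $y_ly_m$ also lie in $\mathcal S$.

Let $F$ depend only on $z_1,z_2,z_3$. Taking the constant term in the interior variables of a path forces all its $\xi_e$ to have equal exponents. So an uncut path from $l$ to $l+1$ gives $\sum_n(z_l/z_{l+1})^n$. On a cut path only the term $j=1$ survives, and it gives $1$. Therefore
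$$\overline{\mathcal R}{}^Q(F,y_k^2)=\operatorname{CT}\frac{F\,(z_1z_2z_3)^2}{y_l^2y_m^2},\qquad\{k,l,m\}=\{1,2,3\},$$
where each $1/y_l$ is expanded in powers of $z_l/z_{l+1}$.

Take $F_k=z_2z_3(z_1z_2z_3)^{-2}y_ly_m$. Then $\sum_kF_ky_k^2=0$, whereas
$$\sum_k\overline{\mathcal R}{}^Q(F_k,y_k^2)=\operatorname{CT}\frac{z_2z_3}{y_2y_3}+\operatorname{CT}\frac{z_2z_3}{y_3y_1}+\operatorname{CT}\frac{z_2z_3}{y_1y_2}=0+0+1.\tag{5.3}$$

We now pass to the current algebra. By (2.4), the forms that are linear functions of $FG$ make up a subalgebra of $\mathcal A$. Suppose that it contains $\overline{\mathcal R}$. Then it contains $\log\overline{\mathcal R}$.

Each $B_\nu$ is a functional on $\mathcal S\otimes_\Lambda\mathcal S$, and their sum vanishes on the kernel $K$ of multiplication. In a fixed degree, the $B_\nu$ are supported on finitely many disjoint orbits of lines. Elements of $\Lambda$ separate these orbits to any order. Hence each $B_\nu$ vanishes on $K$.

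Let $\nu\le(1,\dots,1)$ be supported on $Q$, and let $C$ be its line. The lines $\sigma C$, $\sigma\in\mathfrak S_\beta$, are pairwise disjoint. So the completion $\widehat{\mathcal O}$ of the Laurent polynomial ring along $C$ is also a completion of $\Lambda$, and is flat over it. The ideal $\mathcal S\widehat{\mathcal O}$ is generated by the $\zeta_u$, which agree with the $\zeta_u^Q$ up to units. By flatness, the kernel of multiplication for this ideal is $K\otimes_\Lambda\widehat{\mathcal O}$.

Since $B_\nu$ depends only on finite jets, it vanishes on this kernel. By (3.6), $(\log\overline{\mathcal R}{}^Q)_\nu$ is then a linear function of the product of its arguments, for every $\nu\le(1,\dots,1)$. Exponentiating, we get the same for $\overline{\mathcal R}{}^Q$ in dimension $(1,\dots,1)$. This contradicts (5.3). $\square$

### 5.3 Further examples

By Lemma 3.2, a Lie series found for one algebra applies to every algebra with the same finite subquivers. For quantum toroidal $\mathfrak{gl}_1$ we have
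$$\zeta(x)=\frac{(1-q_1x)(1-q_2x)(1-q_3x)}{x(1-x)},\qquad q_1q_2q_3=1.$$
If $q_1$ and $q_2$ are multiplicatively independent, the components of $\Gamma$ are triangular lattices. Their finite full subquivers also occur in type $A_N$ for large $N$. So (5.2) gives the logarithm of this $\mathcal R$-matrix as well.

Acyclic quivers have reddening sequences, and their existence is preserved by mutation and by passage to full subquivers [Mu]. Theorem 2 therefore applies to the algebra (2.2) of every mutation-acyclic quiver, and more generally of every quiver with a reddening sequence. It also applies to the structure function of $\mathfrak{sl}_2$ when $q^2$ is a root of unity of order at least $3$. In that case, which is excluded in [DKP], $\Gamma$ is a union of oriented cycles.

We do not know whether the hypothesis of Theorem 2 is necessary for an integral presentation. Nor do we know whether such a presentation fails for every Cartan matrix not covered by Theorem 3.

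## References

[BS] E. van den Ban, H. Schlichtkrull, *A residue calculus for root systems*, Compositio Math. 123 (2000).

[BDP] T. Brüstle, G. Dupont, M. Pérotin, *On maximal green sequences*, Int. Math. Res. Not. (2014).

[DWZ1] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations I*, Selecta Math. 14 (2008).

[DWZ2] H. Derksen, J. Weyman, A. Zelevinsky, *Quivers with potentials and their representations II*, J. Amer. Math. Soc. 23 (2010).

[DI] J. Ding, K. Iohara, *Generalization of Drinfeld quantum affine algebras*, Lett. Math. Phys. 41 (1997).

[DK] J. Ding, S. Khoroshkin, *Weyl group extension of quantized current algebras*, arXiv:math/9804139.

[DKP] J. Ding, S. Khoroshkin, S. Pakuliak, *Integral presentations for the universal R-matrix*, arXiv:math/0008226.

[D] V. Drinfeld, *A new realization of Yangians and quantized affine algebras*, Soviet Math. Dokl. 36 (1988).

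[E] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000).

[GJT] J. Gross, D. Joyce, Y. Tanaka, *Universal structures in $\mathbb C$-linear enumerative invariant theories*, SIGMA 18 (2022).

[H] D. Halpern-Leistner, *Remarks on $\Theta$-stratifications and derived categories*, arXiv:1502.03083.

[HL] D. Hernandez, B. Leclerc, *A cluster algebra approach to $q$-characters of Kirillov–Reshetikhin modules*, J. Eur. Math. Soc. 18 (2016).

[KM] I. Karpov, M. Moreira, *Generalized K-theoretic invariants and wall-crossing via non-abelian localization*, arXiv:2512.22360.

[KT] S. Khoroshkin, V. Tolstoy, *Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan–Weyl realizations for quantum affine algebras*, arXiv:hep-th/9404036.

[KL] Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).

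[KS] M. Kontsevich, Y. Soibelman, *Wall-crossing structures in Donaldson–Thomas invariants, integrable systems and mirror symmetry*, arXiv:1303.3253.

[LS] K. Lee, R. Schiffler, *Positivity for cluster algebras*, Ann. of Math. 182 (2015).

[Mo] L. Mou, *Scattering diagrams of quivers with potentials and mutations*, arXiv:1910.13714.

[Mu] G. Muller, *The existence of a maximal green sequence is not invariant under quiver mutation*, Electron. J. Combin. 23 (2016).

[N1] A. Neguţ, *Quantum loop groups for arbitrary quivers*, arXiv:2209.09089.

[N2] A. Neguţ, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.

[N3] A. Neguţ, *Quantum loop groups for symmetric Cartan matrices*, arXiv:2207.05504.

[R] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).

[S] R. Strichartz, *The Campbell–Baker–Hausdorff–Dynkin formula and solutions of differential equations*, J. Funct. Anal. 72 (1987).
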